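# Optimal matrix Chernoff bounds from ℓ∞-independence, and Chernoff bounds from spectral independence alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman, Kyng and Soldà proved scalar and matrix Chernoff bounds for homogeneous distributions that are ℓ∞-independent with parameter $D$. Their exponent loses a factor $D^2$. We reduce the loss to $D$, which is optimal, and show that the variance term depends only on the smaller spectral independence parameter $\eta$. We then remove the ℓ∞ hypothesis. Spectral independence alone gives a scalar Bernstein inequality with the sharp Gaussian constant, and a matrix Chernoff bound at the cost of one extra factor $\log d$. Spectral independence under all external fields gives the matrix bound without that factor.

## 1. Introduction

### Setting

Let $X\in\{0,1\}^n$ have law $\mu$. The law is *$k$-homogeneous* if $\sum_iX_i=k\ge1$ almost surely. For a law $\nu$, let $p(\nu)$ be its mean vector, $P(\nu)=\operatorname{diag}p(\nu)$, and $C(\nu)$ its covariance matrix.

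A *pinning* of $\mu$ is a law $\mu^T=\mu(\,\cdot\mid X_i=1\ \forall i\in T)$, where the event has positive probability and $T$ may be empty. The *tilt* by a field $z\in\mathbb R^n$ is $\mu_z(x)\propto e^{z\cdot x}\mu(x)$.

* $\mu$ is **ℓ∞-independent with parameter $D$** if $\|p(\nu^{\{v\}})-p(\nu)\|_1\le D$ for every pinning $\nu$ and every $v$ with $p_v(\nu)>0$. This is the one-sided condition of [KKS22].
* $\mu$ is **$\eta$-spectrally independent** ($\eta$-SI) if $C(\nu)\preceq\eta P(\nu)$ for every pinning $\nu$. This is the one-sided form of the notion in [ALO20, AASV21].

We take $D,\eta\ge1$; for nondeterministic homogeneous laws, $D\ge1$ is automatic [AK25]. The rows of $P(\nu)^{-1}C(\nu)$ are the vectors $p(\nu^{\{v\}})-p(\nu)$, and eigenvalues are bounded by absolute row sums. So **ℓ∞-independence with parameter $D$ implies $\eta$-SI with $\eta=D$.**

Let $Y_1,\dots,Y_n$ be real symmetric $d\times d$ matrices with $\|Y_i\|\le R$. Write $a\cdot Y=\sum_i a_iY_i$, and set
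$$F=X\cdot Y,\qquad \Sigma=\sum_ip_i(\mu)Y_i^2,\qquad\sigma^2=\|\Sigma\|.$$
Let $m_+$ and $m_-$ be the largest and smallest eigenvalues of $\mathbb EF$.

### Best previous results

Improving on Kyng and Song [KS18], Kaufman, Kyng and Soldà [KKS22] treated homogeneous ℓ∞-independent laws and $Y_i\succeq0$. They bounded the probability of a relative deviation $\delta\le1$ of the extreme eigenvalues of $F$ by
$$d\exp\big(-\delta^2m_\pm/(20D^2R)\big).$$
Adamczak and Kavvadias [AK25] extended this to arbitrary symmetric $Y_i$:
$$\Pr(\|F-\mathbb EF\|\ge t)\le2d\exp\Big(-\frac1{35D^2}\min\Big\{\frac{t^2}{\sigma^2},\frac tR\Big\}\Big).$$
Ercan [Erc26] recently proved matrix Chernoff and Bernstein bounds for Lorentzian laws, which include random bases of all matroids. These are the homogeneous laws that have $\eta=1$ under every tilt.

For scalars, the entropy approach to concentration uses more than spectral independence, such as control of tilts, marginal bounds, or operator-norm bounds on influences [CLV21, AJKPV22, CE22, JPV26]. From local spectral expansion alone, Dikstein and Hopkins [DH24] bound the probability that a vertex average deviates by $\varepsilon$ on a $k$-uniform complex. Their exponent has order $\sqrt k$ when links have expansion $1/k$. They obtain the Chernoff exponent $\varepsilon^2k$ under stronger assumptions, such as expansion $2^{-k}$. (The very recent preprint [CC26] also studies concentration on hypergraphs. I have not been able to compare its statements with Theorem 2.)

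### New results

**Theorem 1.** Assume one of the following.

* **(A)** $\mu$ is homogeneous, $\eta$-SI, and ℓ∞-independent with parameter $D\ge\eta$.
* **(B)** $C(\mu_z)\preceq\eta P(\mu_z)$ for all $z\in\mathbb R^n$. In this case put $D:=\eta$.

Then for all $t>0$,
$$\Pr\big(\lambda_{\max}(F-\mathbb EF)\ge t\big)\le d\exp\Big(-\frac{t^2}{4\eta\sigma^2+5DRt}\Big).\tag{1}$$
If all $Y_i\succeq0$, then for all $\delta>0$,
$$\begin{aligned}
\Pr\big(\lambda_{\max}(F)\ge(1+\delta)m_+\big)&\le d\exp\Big(-\frac{\delta^2m_+}{(4\eta+5D\delta)R}\Big),\\
\Pr\big(\lambda_{\min}(F)\le(1-\delta)m_-\big)&\le d\exp\Big(-\frac{\delta^2m_-}{(4\eta+5D\delta)R}\Big).
\end{aligned}\tag{2}$$

Under exactly the hypotheses of [KKS22], we may take $\eta=D$, and **$20D^2$ becomes $9D$**. Linear dependence on $D$ is optimal (Section 6).

Case (B) needs neither homogeneity nor an ℓ∞ bound. It is the condition of $(1/\eta)$-fractional log-concavity [AASV21]. Up to constants, it extends the Bernstein-type bound for linear sums from Lorentzian laws to every $\eta$.

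The next two theorems assume nothing about ℓ∞ norms, tilts or marginals.

**Theorem 2.** Let $\mu$ be $\eta$-SI and let $d=1$.

(a) If $\mu$ is homogeneous, then for all $t>0$ and either sign,
$$\Pr\big(\pm(F-\mathbb EF)\ge t\big)\le\exp\Big(-\frac{t^2}{2\eta(\sigma^2+Rt)}\Big).$$

(b) Let $\mu$ be homogeneous or not. Put $a=\eta-1$ and $\psi(z)=-\frac1a\log(1-a(e^z-1))$, with $\psi(z)=e^z-1$ if $a=0$. Whenever $z_i\ge0$ and $a(e^{z_i}-1)<1$ for all $i$,
$$\log\mathbb Ee^{z\cdot X}\le\sum_ip_i(\mu)\,\psi(z_i).\tag{3}$$
In particular, if all $Y_i\ge0$, then $\Pr(F\ge(1+\delta)\mathbb EF)\le\exp\big(-\frac{\delta^2\,\mathbb EF}{2\eta R(1+\delta)}\big)$.

The term $2\eta\sigma^2$ in (a) and the function $\psi$ in (b) are best possible.

**Theorem 3.** Let $\mu$ be homogeneous and $\eta$-SI. For every even $q\ge2$, with $b=46q\sqrt\eta$,
$$\big(d^{-1}\,\mathbb E\operatorname{tr}(F-\mathbb EF)^q\big)^{1/q}\le b\sigma+b^2R.$$
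Consequently, for an absolute constant $C_0$ and all $u\ge1$,
$$\Pr\Big(\|F-\mathbb EF\|>C_0\big(u\sqrt\eta\,\sigma+u^2\eta R\big)\Big)\le de^{-u}.$$

To compare these bounds, suppose $0\preceq Y_i\preceq I$ and $\mathbb EF=mI$. The table gives the order of $m$ that suffices for $\|F-mI\|\le\delta m$ with probability $0.99$, where $\delta\le 1$ and $L=\log 2d$.

| Hypothesis | Previously | This paper |
|---|---|---|
| homogeneous, ℓ∞-independent | $D^2L/\delta^2$ | $\eta L/\delta^2+DL/\delta$ |
| $\eta$-SI under all tilts | $L/\delta^2$ for Lorentzian laws | $\eta L/\delta^2$ |
| homogeneous, $\eta$-SI | no comparable bound known to me | $\eta L^2/\delta^2$ |

I do not know whether $L^2$ can be replaced by $L$ in the last row. Corollary 8(c) gives this in expectation when the marginals of $\mu$ are bounded below.

### Ideas and credit

The proof in [KKS22] reveals all $k$ elements of $X$, and each costs $D^2$ in variance. We instead use each revealed element as an unbiased estimate of an $\eta/k$ fraction of the remaining sum, and apply Jensen's inequality. Effectively only $k/\eta$ elements are then revealed. The argument is phrased as a localization scheme [CE22] and uses the Lieb–Tropp method [Tro12].

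Theorem 2 follows from the fact that spectral independence survives small, non-uniform external fields. This is a one-coordinate form of trickling down [Opp18], related to the trickle-down equation for the field dynamics [AKV24, CCCYZ25].

Theorem 3 compares how fast a subsample must learn $F$ with how fast spectral independence allows it to learn. Subsampling plays a related role in [DH24]. The symmetrization by an odd function is borrowed from Huang and Tropp [HT21].

## 2. Proof of Theorem 1

Rescale so that $R=1$. We use three standard facts.

**(F1)** The map $A\mapsto\operatorname{tr}e^A$ is convex and monotone on symmetric matrices.

**(F2)** If $H$ is fixed and $W$ is random with $\|W\|\le w<3$, then
$$\mathbb E\operatorname{tr}e^{H+W}\le\operatorname{tr}\exp\Big(H+\mathbb EW+\frac{\mathbb EW^2}{2(1-w/3)}\Big).$$
Indeed, Lieb's theorem gives $\mathbb E\operatorname{tr}e^{H+W}\le\operatorname{tr}\exp(H+\log\mathbb Ee^W)$ [Tro12, Corollary 3.3]. Now use $\log A\preceq A-I$, and $e^x\le1+x+\frac{x^2}{2(1-w/3)}$ for $|x|\le w$.

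**(F3)** If a random vector $a$ satisfies $\mathbb Eaa^\top\preceq\operatorname{diag}(c_i)$, then $\mathbb E(a\cdot B)^2\preceq\sum_ic_iB_i^2$ for fixed symmetric $B_i$. To see this, fix $x\in\mathbb R^d$, apply the hypothesis to each coordinate of $\sum_ia_iB_ix$, and add.

### 2.1 One observation

Let $\mathcal M$ be the set of pinnings of $\mu$ in case (A), and the set of tilts of $\mu$ in case (B). Every $k$-homogeneous law is $k$-SI, because $(y\cdot X)^2\le k\sum_iy_i^2X_i$. So in case (A) we may assume $\eta\le k$.

**Lemma 4.** For each $\gamma>0$ there is $\alpha\in(0,1]$ with the following property. Let $X\sim\nu\in\mathcal M$, and write $p=p(\nu)$, $P=P(\nu)$. There are a finite-valued observation $O$, jointly distributed with $X$, and a vector $u=u(O)$, such that the conditional law $\nu_O$ of $X$ given $O$ lies in $\mathcal M$. Moreover, with $\Delta=p(\nu_O)-p$:

1. $\mathbb E[u\mid X]-\mathbb Eu=\alpha(X-p)$;
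2. $\mathbb Euu^\top\preceq\alpha\eta(P+\gamma I)$ and $\mathbb E\Delta\Delta^\top\preceq\alpha\eta P$;
3. $\|u\|_1\le D$ and $\|\Delta\|_1\le D$.

*Proof.* Write $C=C(\nu)$. Its rows with $p_i=0$ vanish, and we invert $P$ on the other coordinates. Since $0\preceq P^{-1/2}CP^{-1/2}\preceq\eta I$, we have $CP^{-1}C\preceq\eta^2P$.

*Case (A).* Let $O=v$ be a uniform element of $\{i:X_i=1\}$. Then $v$ has law $p/k$, $\nu_O=\nu^{\{v\}}$, and $\Delta=Ce_v/p_v$. Take $u=\eta e_v$ and $\alpha=\eta/k$. Then
$$\mathbb E[u\mid X]=\alpha X,\qquad\mathbb Euu^\top=\alpha\eta P,\qquad\mathbb E\Delta\Delta^\top=k^{-1}CP^{-1}C\preceq\alpha\eta P.$$
Item 3 follows from $\eta\le D$ and ℓ∞-independence.

*Case (B).* Let $0<\varepsilon<\sqrt\gamma$ and $h_v=\varepsilon/\sqrt{p_v+\gamma}$. Choose $v\in[n]$ uniformly, independently of $X$. Then choose $\zeta\in\{\pm1\}$ with probability $\frac12(1+\zeta h_v(X_v-p_v))$.

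The observation $O=(v,\zeta)$ is uniformly distributed, and $\nu_O(x)=(1+\zeta h_v(x_v-p_v))\nu(x)$. This density is a positive function of the single bit $x_v$, so $\nu_O$ is a tilt. Also $\Delta=\zeta h_vCe_v$.

Take $u=\zeta\eta\varepsilon\sqrt{p_v+\gamma}\,e_v$ and $\alpha=\eta\varepsilon^2/n$. Then
$$\mathbb E[u\mid X]=\alpha(X-p),\quad\mathbb Euu^\top=\alpha\eta(P+\gamma I),\quad\mathbb E\Delta\Delta^\top=\frac{\varepsilon^2}nC(P+\gamma I)^{-1}C\preceq\alpha\eta P.$$
Finally, $\|u\|_1\le\eta\varepsilon\sqrt{1+\gamma}$ and $\|\Delta\|_1\le n\varepsilon/\sqrt\gamma$. So item 3 and $\alpha\le1$ hold for small $\varepsilon$, uniformly in $\nu$. ∎

### 2.2 The Laplace transform

**Proposition 5.** Let $0\le\theta\le1/(5D)$ and $c=\eta/(1-2D\theta)$. For every symmetric $H$,
$$\mathbb E\operatorname{tr}e^{H+\theta F}\le\operatorname{tr}\exp\big(H+\theta\,\mathbb EF+c\theta^2\Sigma\big).$$

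*Proof.* Put
$$x=D\theta\le\tfrac15,\qquad y=\frac x{1-2x}\le\tfrac13,\qquad\beta=1+y,\qquad w=x(1+\beta)\le\frac{7x}3.$$
Then $c\theta\le y$. Also
$$(1-2x)\frac{1+\beta^2}2=1-x+\frac{xy}2\le1-\frac{5x}6\le1-\frac w3,$$
and therefore
$$\frac{\eta(1+\beta^2)}{2(1-w/3)}\le c.\tag{4}$$

For $0\le s\le\theta$, let $B_i(s)=sY_i+cs^2Y_i^2$, so that $B_i(s)^2\preceq\beta^2s^2Y_i^2$. Define
$$M(s)=\sup_{\nu\in\mathcal M,\ H}\ \frac{\mathbb E_\nu\operatorname{tr}\exp(H+sX\cdot Y)}{\operatorname{tr}\exp(H+p(\nu)\cdot B(s))}.$$
We must show $M(\theta)\le1$. By (F1), $M(s)\le e^{(1+\beta)ns}$.

Fix $\gamma>0$, take $\alpha$ from Lemma 4, and put $s'=(1-\alpha)s$. Fix $\nu$ and $H$, and let $H'=H+s(\alpha p-\mathbb Eu)\cdot Y$. By item 1,
$$H+sX\cdot Y=\mathbb E\big[H'+su\cdot Y+s'X\cdot Y\ \big|\ X\big].$$
Apply Jensen's inequality. Then condition on $O$, and use the definition of $M(s')$ for the law $\nu_O$ and the offset $H'+su\cdot Y$. This gives
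$$\begin{aligned}\mathbb E_\nu\operatorname{tr}e^{H+sX\cdot Y}&\le\mathbb E\operatorname{tr}\exp(H'+su\cdot Y+s'X\cdot Y)\\&\le M(s')\,\mathbb E\operatorname{tr}\exp\big(H'+p\cdot B(s')+W\big),\end{aligned}\tag{5}$$
where $W=su\cdot Y+\Delta\cdot B(s')$.

Since $\mathbb E\Delta=0$, we have $\mathbb EW=s(\mathbb Eu)\cdot Y$. By item 3, $\|W\|\le w$. Write $\Sigma_\nu=\sum_ip_iY_i^2$. The inequality $(A+B)^2\preceq2A^2+2B^2$, item 2 and (F3) give
$$\begin{aligned}\mathbb EW^2&\preceq2\alpha\eta s^2\big[(1+(1-\alpha)^2\beta^2)\Sigma_\nu+\gamma nI\big]\\&\preceq\alpha\eta s^2(1+\beta^2)\big[(2-\alpha)\Sigma_\nu+\gamma nI\big].\end{aligned}$$
The second line uses $(1-\alpha)^2\le1-\alpha$ and $\beta\ge1$.

By (F2) and (4), the last expectation in (5) is at most
$$\operatorname{tr}\exp\Big(H+(\alpha s+s')\,p\cdot Y+c\big(s'^2+\alpha(2-\alpha)s^2\big)\Sigma_\nu+c\alpha\gamma ns^2I\Big).$$
Here $\alpha s+s'=s$ and $s'^2+\alpha(2-\alpha)s^2=s^2$. Hence
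$$M(s)\le e^{c\alpha\gamma ns^2}M((1-\alpha)s).$$
Iterate, using $\sum_{j\ge0}\alpha(1-\alpha)^{2j}\le1$ and $M(s)\le e^{(1+\beta)ns}$. We obtain $M(\theta)\le e^{c\gamma n\theta^2}$. Let $\gamma\to0$. ∎

### 2.3 The tails

Take $H=-\theta\,\mathbb EF$. By Markov's inequality, the probability in (1) is at most $d\exp(-\theta t+c\theta^2\sigma^2)$. Put $v=\eta\sigma^2$ and $\theta=t/(2v+5Dt)$. Then
$$\theta t-c\theta^2\sigma^2=\frac{t^2(v+3Dt)}{(2v+5Dt)(2v+3Dt)}\ge\frac{t^2}{4v+5Dt},$$
because $(v+3Dt)(4v+5Dt)-(2v+5Dt)(2v+3Dt)=vDt\ge0$. This proves (1).

If $0\preceq Y_i\preceq I$, then $\Sigma\preceq\mathbb EF$, so (1) gives the first bound in (2). For the second, apply Proposition 5 to $-Y$ with $H=0$. Since $c\theta\le\frac13$,
$$\mathbb E\operatorname{tr}e^{-\theta F}\le\operatorname{tr}e^{-(\theta-c\theta^2)\mathbb EF}\le de^{-(\theta-c\theta^2)m_-}.$$
The lower-tail probability is therefore at most $d\exp(-\theta\delta m_-+c\theta^2m_-)$. Choose $\theta$ as above, with $t=\delta m_-$ and with $m_-$ in place of $\sigma^2$. ∎

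## 3. Proof of Theorem 2

### 3.1 Spectral independence survives small fields

**Proposition 6.** Let $\mu$ be $\eta$-SI. Put $a=\eta-1$ and $\kappa(z)=\eta/(1-a(e^z-1))$. If $z_i\ge0$ and $a(e^{z_i}-1)<1$ for all $i$, then
$$C(\mu_z)\preceq\operatorname{diag}\big(\kappa(z_i)\,p_i(\mu_z)\big).$$

*Proof.* Say that $\nu$ has *profile* $(\kappa_i)\in[1,\infty)^n$ if $C(\rho)\preceq\operatorname{diag}(\kappa_ip_i(\rho))$ for every pinning $\rho$ of $\nu$. It suffices to prove the following claim and apply it once to each coordinate.

> Let $\nu$ have profile $(\kappa_i)$, and let $\nu'(x)\propto(1+s)^{x_v}\nu(x)$, where $s\ge0$ and $(\kappa_v-1)s<1$. Then $\nu'$ has the same profile, except that $\kappa_v$ is replaced by $\kappa_v'=\kappa_v/(1-(\kappa_v-1)s)$.

Tilting commutes with pinning, and pinnings inherit the profile. So we only need to bound $C(\nu')$. Let $p=p_v(\nu)$. If $p\in\{0,1\}$, then $\nu'=\nu$ and there is nothing to prove. Otherwise,
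$$p':=p_v(\nu')=\frac{(1+s)p}{1+sp},\qquad\nu'=(1-\pi)\nu+\pi\nu^{\{v\}},\qquad1-\pi=\frac1{1+sp}=\frac{1-p'}{1-p}.$$

Fix $f=y\cdot X$. Define
$$Z=\mathbb E_\nu[f\mid X_v=1]-\mathbb E_\nu[f\mid X_v=0],\qquad h=f-ZX_v,\qquad m=Z-y_v.$$
The two conditional means of $h$ given $X_v$ are equal. Hence $h$ has the same mean under $\nu$, $\nu^{\{v\}}$ and $\nu'$, and it is uncorrelated with $X_v$ under each. Thus
$$\operatorname{Var}_{\nu'}f=(1-\pi)\operatorname{Var}_\nu h+\pi\operatorname{Var}_{\nu^{\{v\}}}h+p'(1-p')(m+y_v)^2.\tag{6}$$

Let $Q(\rho)=\sum_{i\ne v}\kappa_ip_i(\rho)y_i^2$, which is affine in $\rho$. Since $X_v$ is constant under $\nu^{\{v\}}$, the profile gives $\operatorname{Var}_{\nu^{\{v\}}}h\le Q(\nu^{\{v\}})$. For every real $t$ it also gives
$$\operatorname{Var}_\nu h+t^2p(1-p)=\operatorname{Var}_\nu(h+tX_v)\le Q(\nu)+\kappa_vp(t-m)^2.$$
Taking $t=\kappa_vm/(\kappa_v-1+p)$ yields
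$$\operatorname{Var}_\nu h\le Q(\nu)-\frac{\kappa_vp(1-p)}{\kappa_v-1+p}\,m^2.$$
Substitute both bounds into (6). With $b=\kappa_vp(1-p')/(\kappa_v-1+p)$,
$$\operatorname{Var}_{\nu'}f\le Q(\nu')-bm^2+p'(1-p')(m+y_v)^2.$$
Now
$$\frac1{p'(1-p')}-\frac1b=\frac{(1-p)(1+s-\kappa_vs)}{(1-p')\,p\,(1+s)\,\kappa_v}=\frac1{\kappa_v'p'}.$$
By Cauchy–Schwarz, $p'(1-p')(m+y_v)^2\le bm^2+\kappa_v'p'y_v^2$. Hence $\operatorname{Var}_{\nu'}f\le Q(\nu')+\kappa_v'p'y_v^2$, which is the claim. ∎

For $0\le z<1/\eta$ we have $a(e^z-1)\le az/(1-z)\le\eta z$. Therefore
$$\kappa(z)\le\frac\eta{1-\eta z}.\tag{7}$$

### 3.2 Part (a)

Let $R=1$ and $F=y\cdot X$ with $|y_i|\le1$. We may assume $\sigma>0$. By homogeneity, $\mu_{\theta y}=\mu_{\theta(y+\mathbf 1)}$, and the latter field has entries in $[0,2\theta]$. So for $0\le\theta<1/(2\eta)$, Proposition 6 and (7) give
$$C(\mu_{\theta y})\preceq\frac\eta{1-2\eta\theta}P(\mu_{\theta y}).\tag{8}$$

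Let $S(\theta)=\sum_ip_i(\mu_{\theta y})y_i^2$. By Cauchy–Schwarz, (8) and $y_i^4\le y_i^2$,
$$S'(\theta)=\operatorname{Cov}_{\mu_{\theta y}}\Big(F,\sum_iy_i^2X_i\Big)\le\frac\eta{1-2\eta\theta}S(\theta).$$
Hence $S(\theta)\le\sigma^2(1-2\eta\theta)^{-1/2}$.

Let $\Lambda(\theta)=\log\mathbb Ee^{\theta(F-\mathbb EF)}$. By (8) again, $\Lambda''(\theta)=\operatorname{Var}_{\mu_{\theta y}}F\le\eta\sigma^2(1-2\eta\theta)^{-3/2}$. Integrating twice,
$$\Lambda(\theta)\le\frac{\sigma^2}\eta\Big(1-\eta\theta-\sqrt{1-2\eta\theta}\Big).$$
Choose $\theta$ with $\sqrt{1-2\eta\theta}=\sigma^2/(\sigma^2+t)$. Then $\Lambda(\theta)-\theta t\le-t^2/(2\eta(\sigma^2+t))$, and Markov's inequality gives the upper tail. For the lower tail, replace $y$ by $-y$. ∎

### 3.3 Part (b)

Differentiation shows that $\psi(0)=0$, $\psi'(0)=1$ and $\psi''=\kappa\psi'$. For $t\in[0,1]$, define $z_i(t)$ by $\psi(z_i(t))=t\psi(z_i)$. Then $z_i'(0)=\psi(z_i)$ and $z_i''(t)=-\kappa(z_i(t))z_i'(t)^2$.

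Let $\Lambda(t)=\log\mathbb Ee^{z(t)\cdot X}$. By Proposition 6,
$$\Lambda''(t)=\operatorname{Var}_{\mu_{z(t)}}\big(z'(t)\cdot X\big)-\sum_ip_i(\mu_{z(t)})\,\kappa(z_i(t))\,z_i'(t)^2\le0.$$
So $\Lambda(1)\le\Lambda'(0)$, which is (3).

For the tail, let $F=y\cdot X$ with $y_i\in[0,1]$, and let $0\le\theta<1/\eta$. Convexity gives $\psi(\theta y_i)\le y_i\psi(\theta)$. Integrating $\psi''=\kappa\psi'$ with (7) gives $\psi(\theta)\le-\eta^{-1}\log(1-\eta\theta)$. With $\eta\theta=\delta/(1+\delta)$, Markov's inequality yields
$$\Pr\big(F\ge(1+\delta)\mathbb EF\big)\le\exp\Big(-\frac{\mathbb EF}\eta\big(\delta-\log(1+\delta)\big)\Big).$$
Finally, $\delta-\log(1+\delta)\ge\delta^2/(2(1+\delta))$. ∎

## 4. Proof of Theorem 3

Write $\tau=d^{-1}\operatorname{tr}$. For random symmetric matrices, let $\langle A,B\rangle=\mathbb E\tau(AB)$ and $\|A\|_q=(\mathbb E\tau|A|^q)^{1/q}$. These norms increase with $q$, satisfy Hölder's inequality, and are contracted by conditional expectations.

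**Lemma 7.** For symmetric $A,B$ and integers $\ell\ge2$, $a_1,\dots,a_\ell\ge0$ with $\sum_j a_j=a$,
$$|\tau(A^{a_1}B\cdots A^{a_\ell}B)|\le\|B\|^{\ell-2}\,\tau(|A|^aB^2).$$

*Proof.* By continuity, assume $A$ is invertible. For $x\in\mathbb R^\ell$, let
$$N(x)=\sup\big|\tau\big(|A|^{x_1}U_1B\cdots|A|^{x_\ell}U_\ell B\big)\big|,$$
where the supremum is over unitaries $U_j$ commuting with $A$. The left side of the lemma is at most $N(a_1,\dots,a_\ell)$.

Imaginary powers of $|A|$ can be absorbed into the $U_j$. So Hadamard's three-lines theorem gives $N((1-t)x+tx')\le N(x)^{1-t}N(x')^t$. Thus the maximum of $N$ on the simplex $\{x\ge0,\ \sum_jx_j=a\}$ is attained at a vertex.

At a vertex, after a cyclic shift, the trace has the form $\tau(U|A|^{a/2}B\cdot T\cdot B|A|^{a/2})$ with $U$ unitary and $\|T\|\le\|B\|^{\ell-2}$. Cauchy–Schwarz finishes the proof. ∎

Let $V=\sum_iX_iY_i^2$. The main step is
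$$\|F-\mathbb EF\|_q\le b\max\big\{\|V\|_q^{1/2},\ bR\big\}.\tag{9}$$

### 4.1 Setup

Let $\tilde X=(X,X')$, where $X'$ is an independent copy of $X$. Its law is $K$-homogeneous with $K=2k$. It is $\eta$-SI, because its pinnings are products of pinnings of $\mu$. Put
$$\tilde Y=(Y,-Y),\qquad G=\tilde X\cdot\tilde Y,\qquad\tilde V=\sum_i\tilde X_i\tilde Y_i^2,\qquad w=\|\tilde V\|_{q/2}\le2\|V\|_q.$$
By Jensen's inequality, $\|F-\mathbb EF\|_q\le\|G\|_q$. We may assume $G\not\equiv0$ and rescale so that $\|G\|_q=1$.

If $b^2R\ge1$, then (9) holds. So assume $b^2R<1$. Since $1=\|G\|_q\le KR$, we have $K>b^2=2116q^2\eta$. Hence
$$J:=\lfloor K/(2\eta)\rfloor\ge K/(4\eta)\ge6q.$$

Given $\tilde X$, draw $v_1,\dots,v_J$ independently and uniformly from $\{i:\tilde X_i=1\}$. Let $\mathbb E_j$ be the conditional expectation given $v_1,\dots,v_j$. By homogeneity, the corresponding conditional law of $\tilde X$ is a pinning. Define
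$$r=\frac q{q-1},\qquad f=G^{q-1},\qquad f_j=\mathbb E_jf,\qquad s_j=1-\|f_j\|_r.$$
Then $\|f\|_r=\langle f,G\rangle=1$ and $s_j\in[0,1]$. We bound $s_J$ from both sides.

### 4.2 Lower bound on $s_J$

Consider a pinning with marginals $p_v$, and a scalar function $g(\tilde X)$. For $p_v>0$, put $y_v=\operatorname{Cov}(g,\tilde X_v)/p_v$. This is the change in the mean of $g$ when the next sample equals $v$. Spectral independence gives
$$\sum_vp_vy_v^2=\operatorname{Cov}(g,y\cdot\tilde X)\le\Big(\operatorname{Var}g\cdot\eta\sum_vp_vy_v^2\Big)^{1/2}.$$
So the next sample reduces the expected conditional variance of $g$ by $K^{-1}\sum_vp_vy_v^2\le(\eta/K)\operatorname{Var}g$. Iterate this and apply it entrywise. For every symmetric matrix function $g(\tilde X)$,
$$\|g-\mathbb E_Jg\|_2^2\ge(1-\eta/K)^J\|g-\mathbb Eg\|_2^2\ge\tfrac12\|g-\mathbb Eg\|_2^2.\tag{10}$$

Let $\phi(x)=\operatorname{sgn}(x)|x|^{r/2}$. For real $x,y$,
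$$|x|^r-|y|^r-r\operatorname{sgn}(y)|y|^{r-1}(x-y)\ge\frac{r(r-1)}8\big(\phi(x)-\phi(y)\big)^2.\tag{11}$$
To check this, let $M=\max(|x|,|y|)>0$. Since $r\le2$, Taylor's formula bounds the left side below by $\frac12r(r-1)M^{r-2}(x-y)^2$. Also $|\phi(x)-\phi(y)|\le2M^{r/2-1}|x-y|$. For equal signs this follows from $t^{r/2}\ge tM^{r/2-1}$ on $[0,M]$, and for opposite signs from $|x-y|\ge M$.

Let $f=\sum_x x\Pi_x$ and $f_J=\sum_y y\Pi'_y$ be the spectral decompositions. Multiply (11) by $\tau(\Pi_x\Pi_y')\ge0$, sum over $x$ and $y$, and take expectations. The linear term vanishes because $\mathbb E_J(f-f_J)=0$. We get
$$1-\|f_J\|_r^r\ge\frac{r(r-1)}8\|\phi(f)-\phi(f_J)\|_2^2\ge\frac{r(r-1)}8\|\phi(f)-\mathbb E_J\phi(f)\|_2^2.$$

The matrices $G$ and $-G$ have the same law, and $\phi(f)$ is odd in $G$. So $\mathbb E\phi(f)=0$, while $\|\phi(f)\|_2=1$. By (10), the right side is at least $r(r-1)/16$. The left side is $1-(1-s_J)^r\le rs_J$. Therefore
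$$s_J\ge\frac1{16q}.\tag{12}$$

### 4.3 Upper bound on $s_J$

Let $\xi_j=\tilde Y_{v_{j+1}}-K^{-1}\mathbb E_jG$. Given $\tilde X$ and $v_1,\dots,v_j$, the mean of $\tilde Y_{v_{j+1}}$ is $G/K$. Hence
$$\mathbb E_j\xi_j=0,\qquad\|\xi_j\|\le2R,\qquad\mathbb E_j\xi_j^2\preceq K^{-1}\mathbb E_j\tilde V.$$
By Hölder's inequality,
$$\langle f_{j+1},\xi_j\rangle=\langle f,\xi_j\rangle=\frac{1-\langle f_j,G\rangle}K\ge\frac{s_j}K.\tag{13}$$

By duality, choose a symmetric $A_j$, depending only on $v_1,\dots,v_j$, with $\|A_j\|_q\le1$ and $\langle f_j,A_j\rangle=1-s_j$. Let $\gamma>0$ satisfy $2\gamma R\le1/q$, and expand $(A_j+\gamma\xi_j)^q$ into words. The words with exactly one factor $\xi_j$ have mean zero. For words with $\ell\ge2$ such factors, use Lemma 7 and $\binom q\ell\le\binom q2\binom{q-2}{\ell-2}$. Then apply Hölder's inequality:
$$\begin{aligned}\|A_j+\gamma\xi_j\|_q^q&\le1+\binom q2\gamma^2\,\mathbb E\tau\Big((|A_j|+q^{-1}I)^{q-2}\,\mathbb E_j\xi_j^2\Big)\\&\le1+\binom q2(1+q^{-1})^{q-2}\frac{\gamma^2w}K.\end{aligned}$$
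Thus $\|A_j+\gamma\xi_j\|_q\le1+2q\gamma^2w/K$. Combining this with (13),
$$1-s_j+\frac{\gamma s_j}K\le\langle f_{j+1},A_j+\gamma\xi_j\rangle\le(1-s_{j+1})\Big(1+\frac{2q\gamma^2w}K\Big).$$
It follows that
$$s_{j+1}\le\Big(1-\frac\gamma K\Big)s_j+\frac{2q\gamma^2w}K.\tag{14}$$

Put $m=J/(6q)\ge1$, and at step $j$ use $\gamma=2K/(j+m+1)$. This is allowed, since $\gamma\le2K/m\le48q\eta$ and $96q^2\eta R\le b^2R<1$. For $a_j=(j+m-1)(j+m)s_j$, inequality (14) gives $a_{j+1}\le a_j+8qwK$. Since $a_0\le m^2$ and $a_J\ge J^2s_J$,
$$s_J\le\frac{m^2}{J^2}+\frac{8qwK}J\le\frac1{32q}+32q\eta w.$$
With (12), this gives $1\le1024q^2\eta w\le b^2\|V\|_q$, which proves (9).

### 4.4 Conclusion

Let $x=\max\{\|V\|_q^{1/2},bR\}$. Apply (9) to the matrices $Y_i^2$. They have norm at most $R^2$, and $\sum_iX_iY_i^4\preceq R^2V$. So $\|V-\mathbb EV\|_q\le bRx$.

Whichever term attains the maximum defining $x$, we get $x^2\le\sigma^2+bRx$. Hence $x\le\sigma+bR$, and (9) gives the moment bound.

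By Markov's inequality, $\Pr(\|F-\mathbb EF\|>e(b\sigma+b^2R))\le de^{-q}$. For the tail bound, choose an even $q\in[u,2u]$. ∎

## 5. Consequences

**Corollary 8.**

(a) *Non-homogeneous laws.* Suppose $C(\nu)\preceq\eta\operatorname{diag}\big(p_i(\nu)(1-p_i(\nu))\big)$ for every law $\nu$ obtained from $\mu$ by fixing some coordinates to $0$ or $1$. Then Theorems 2(a) and 3 hold without homogeneity, with $\sigma^2=\|\sum_ip_i(1-p_i)Y_i^2\|$. If $\mu$ is also two-sided ℓ∞-independent with parameter $D\ge\eta$ in the sense of [KKS22], then Theorem 1 holds with $2D$ in place of $D$.

(b) *High-dimensional expanders.* Let $S$ be a random top face of a weighted $k$-uniform complex. Suppose the graph of every link, including that of the empty face, has second eigenvalue at most $\lambda$, where $\lambda\ge0$. For a vertex function $h$ with values in $[0,1]$, let $\bar h=\frac1k\sum_{v\in S}h(v)$. Then
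$$\Pr\big(|\bar h-\mathbb E\bar h|\ge\varepsilon\big)\le2\exp\Big(-\frac{2\varepsilon^2k}{(1+(k-1)\lambda)(1+2\varepsilon)}\Big).$$
In particular, one-sided expansion $1/k$ already gives the bound $2e^{-\varepsilon^2k/3}$.

(c) *Matrix Khintchine inequality.* If $\mu$ is homogeneous and $\eta$-SI, then for an absolute constant $C_1$,
$$\mathbb E\|F-\mathbb EF\|\le C_1\sqrt{\eta\log2d}\ \Big\|\sum_iY_i^2\Big\|^{1/2}.$$

*Proof.* (a) The vector $(X,\mathbf 1-X)$ is $n$-homogeneous. It is $\eta$-SI because $p(1-p)(y-y')^2\le py^2+(1-p)y'^2$. Under the additional hypothesis it is ℓ∞-independent with parameter $2D$, as shown in [KKS22]. Use the coefficients $((1-p_i)Y_i,\,-p_iY_i)$ for the centered bounds, and $(Y_i,0)$ for (2).

(b) Consider a link with $m\ge2$ elements left to choose, marginals $p$, and random-walk matrix $W$. On its vertices, $P^{-1}C=I+(m-1)W-\mathbf 1p^\top$. The eigenvalues are $0$ and $1+(m-1)\lambda_j(W)$ for $j\ge2$. Links with $m\le1$ satisfy $C\preceq P$. So the law is $\eta$-SI with $\eta=1+(k-1)\lambda$. Apply Theorem 2(a) to $h-\frac12$, with $R=\frac12$, $\sigma^2\le k/4$ and $t=\varepsilon k$.

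(c) Split $z=z'+z''$, where $z'$ keeps the coordinates with $|z_i|\le1/(4\eta)$. By (8), $C(\mu_{tz'})\preceq2\eta I$ for $t\in[0,1]$. So $\log\mathbb Ee^{z'\cdot(X-p)}\le\eta\|z'\|_2^2$. Also $z''\cdot(X-p)\le\|z''\|_1\le4\eta\|z''\|_2^2$. Hence $\mathbb Ee^{z\cdot(X-p)}\le e^{4\eta\|z\|_2^2}$ for all $z$.

For such a subgaussian vector, Talagrand's comparison inequality [Ver18, Section 8.6] states that
$$\mathbb E\sup_{z\in T}z\cdot(X-p)\le O(\sqrt\eta)\ \mathbb E\sup_{z\in T}z\cdot g$$
for every bounded $T\subset\mathbb R^n$, where $g$ is a standard Gaussian vector. Take $T=\{\pm(x^\top Y_ix)_i:\|x\|_2=1\}$, and use the Gaussian series bound $\mathbb E\|g\cdot Y\|\le O(\sqrt{\log2d})\,\|\sum_iY_i^2\|^{1/2}$ [Tro12]. ∎

## 6. Sharpness

**Linear dependence on $D$ is necessary.** Fix an integer $D\ge1$ and independent fair bits $\epsilon_1,\dots,\epsilon_N$. Let $X$ consist of $D$ copies of each $\epsilon_j$ and $D$ copies of each $1-\epsilon_j$. This law is homogeneous. Pinning a free coordinate changes $2D$ marginals by $\frac12$ each, so (A) holds with $\eta=D$. Under any tilt the $N$ blocks are independent and $D$-homogeneous, so (B) also holds with $\eta=D$.

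The sum $F=D\sum_j\epsilon_j$ has coefficients in $\{0,1\}$ and mean $m=DN/2$. The relative entropy of Bernoulli$(\frac{1+\delta}2)$ from a fair bit is at most $\delta^2$. So for fixed $\delta\in(0,1]$ and $N\to\infty$, Stirling's formula gives
$$\Pr(F\ge(1+\delta)m)=\Pr(F\le(1-\delta)m)\ge\exp\big(-(2+o(1))\,\delta^2m/D\big).$$
Thus the exponent $\delta^2m/(9D)$ is optimal up to an absolute constant.

**The Gaussian constant.** In the same example, give the copies of $\epsilon_j$ coefficient $1$ and the other coordinates coefficient $-1$. Then $\sigma^2=DN$ and $\operatorname{Var}F=D^2N=\eta\sigma^2$. By the central limit theorem, the factor $2$ in the term $2\eta\sigma^2$ of Theorem 2(a) cannot be reduced. The term $4\eta\sigma^2$ in (1) is within a factor $2$ of optimal.

**The function $\psi$.** Fix $a,m>0$. Let $U\sim\mathrm{Beta}(m/a,n/a)$, and given $U$, let $X_1,\dots,X_n$ be independent Bernoulli$(U)$ variables. Under a pinning, $U\sim\mathrm{Beta}(\rho,N)$ with $N=n/a$ and some $\rho>0$. One further pin raises each other free marginal by
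$$\frac N{(\rho+N)(\rho+N+1)}\le\frac an.$$
So the law is ℓ∞-independent with parameter $1+a$, and hence $(1+a)$-SI.

As $n\to\infty$, the mean of $\sum_iX_i$ tends to $m$, and the sum converges in law to a negative binomial variable with log-Laplace transform $m\psi(\theta)$. By Fatou's lemma, no smaller function can replace $\psi$ in (3). For $a=0$, use independent Bernoulli$(m/n)$ variables.

**The lower tail needs homogeneity.** Let $X=\mathbf 0$ with probability $1/n$, and $X=\mathbf 1$ otherwise. This law has $D=\eta=1$. Its coordinate sum has mean $n-1$ but vanishes with probability $1/n$. So Theorem 2(b) has no lower-tail counterpart under the one-sided hypothesis alone.

## References

* [AASV21] Y. Alimohammadi, N. Anari, K. Shiragur, T.-D. Vuong. Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. STOC 2021.
* [AJKPV22] N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong. Entropic independence I and II. arXiv:2106.04105, arXiv:2111.03247.
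* [AK25] R. Adamczak, I. Kavvadias. Matrix concentration inequalities for dependent binary random variables. arXiv:2504.08138.
* [AKV24] N. Anari, F. Koehler, T.-D. Vuong. Trickle-down in localization schemes and applications. arXiv:2407.16104.
* [ALO20] N. Anari, K. Liu, S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. FOCS 2020.
* [CC26] Counting and concentration on pseudorandom hypergraphs. arXiv:2612.11299.
* [CCCYZ25] X. Chen, Z. Chen, Z. Chen, Y. Yin, X. Zhang. Rapid mixing on random regular graphs beyond uniqueness. arXiv:2504.03406.
* [CE22] Y. Chen, R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163.
* [CLV21] Z. Chen, K. Liu, E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. STOC 2021.
* [DH24] Y. Dikstein, M. Hopkins. Chernoff bounds and reverse hypercontractivity on HDX. arXiv:2404.10961.
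* [Erc26] E. Ercan. Lorentzian entropy, subgaussian matrix concentration, and sharp functional inequalities for all matroids. arXiv:2611.00626.
* [HT21] D. Huang, J. A. Tropp. From Poincaré inequalities to nonlinear matrix concentration. Bernoulli 27 (2021).
* [JPV26] V. Jain, H. T. Pham, T.-D. Vuong. Entropic independence via sparse localization. arXiv:2604.10902.
* [KKS22] T. Kaufman, R. Kyng, F. Soldà. Scalar and matrix Chernoff bounds from ℓ∞-independence. SODA 2022; arXiv:2111.02177.
* [KS18] R. Kyng, Z. Song. A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees. FOCS 2018.
* [Opp18] I. Oppenheim. Local spectral expansion approach to high dimensional expanders, part I: descent of spectral gaps. Discrete Comput. Geom. 59 (2018).
* [Tro12] J. A. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math. 12 (2012).
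* [Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
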